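\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Exact Critical Scaling of the Erratic-Skin to Anderson Transition in Non-Hermitian Quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasiperiodic chain with random non-reciprocal couplings has two localized phases. In one, the eigenstates pile up at a position selected by the disorder. In the other, they are Anderson localized throughout the sample. The transition has the same location and the same Lyapunov exponent as that of the Hermitian chain. Here we prove that its critical behavior is nevertheless different: the finite-size exponent is $\nu=2$ instead of $\nu=1$. For nearest-neighbor hopping, we determine the envelopes of almost all eigenstates across the transition, on both open chains and rings. In the critical window, each state sits at the maximum of a Brownian motion with a tent-shaped drift. This gives explicit scaling functions, without adjustable parameters, for the center-of-mass fluctuation, the fraction of complex energies, and the mean winding number. We also prove that erratic confinement persists at the critical point itself.
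\end{abstract}

\maketitle

\section{Introduction}

Non-reciprocal hopping changes how waves localize. A uniform imaginary gauge field competes with Anderson localization on a ring \cite{HN} and drives the eigenstates of an open chain to one end, which is the non-Hermitian skin effect \cite{YW}.

When the field is random with zero mean, the eigenstates accumulate at the maxima of its cumulative sum. Longhi identified this erratic non-Hermitian skin effect (ENHSE) \cite{Longhi}, and it has since been observed \cite{Zhong,Yuan}. Random-walk envelopes had appeared earlier in Silvestrov's study of the Hatano-Nelson model \cite{Silvestrov}.

A quasiperiodic potential supplies a competing mechanism. The Aubry-Andr\'e-Harper (AAH) chain with unit hopping localizes at modulation strength $\lambda=2$, and its localization length $1/\ln(\lambda/2)$ diverges with exponent $\nu=1$ \cite{AA}. Exact non-Hermitian results are available for uniform \cite{Jiang} and quasiperiodic \cite{Tong} gauge fields.

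For a random gauge field, Nan, Li, Mei, and Xu \cite{Nan} and Miao \emph{et al.} \cite{Miao} found a transition from the ENHSE to Anderson localization at $\lambda=2$. Both located it through the Lyapunov exponent, which the field does not change. Reference~\cite{Nan} showed numerically that the center-of-mass fluctuation, the fraction of complex energies, and the winding number change abruptly there. Reference~\cite{Miao} showed numerically that the field can move the peak of a localized edge mode. To our knowledge, the critical behavior of this transition has not been determined.

The Lyapunov exponent cannot determine it. On $N$ sites the field changes $\ln|\psi|$ by an amount of order $\sqrt N$, whereas the Lyapunov exponent fixes $\ln|\psi|$ only up to $o(N)$. The sharp results on AAH eigenfunctions \cite{Jit,JL} are stated at fixed $\lambda>2$. What is needed is an accuracy $o(\sqrt N)$ that holds as $\lambda\to2$.

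In this work, we obtain this accuracy and solve the scaling limit for nearest-neighbor hopping. The transition occupies a window of width $N^{-1/2}$ above $\lambda=2$, so that $\nu=2$. We calculate the three diagnostics of Ref.~\cite{Nan} exactly throughout this window. All results are analytical, and the proofs are given in Methods and the Appendix.

\section{Results and Discussion}

\subsection{Model and Hamiltonian}

We take the nearest-neighbor model of Ref.~\cite{Nan} on $N$ sites,
\begin{equation}
\hat H=\sum_j\left(e^{-h_j}\hat c_j^\dagger\hat c_{j+1}+e^{h_j}\hat c_{j+1}^\dagger\hat c_j+\lambda_j\hat c_j^\dagger\hat c_j\right),\qquad \lambda_j=\lambda\cos(2\pi\alpha j+\theta).
\end{equation}
The $h_j$ are independent and equal $\pm\Delta h$ with probability $1/2$, where $\Delta h>0$ is fixed. We assume
\begin{equation}
\operatorname{dist}(k\alpha,\mathbb Z)\ge c_\alpha k^{-5/4}\qquad(k\ge1)
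\label{dio}
\end{equation}
for some $c_\alpha>0$. This holds for $\alpha=(\sqrt5-1)/2$ and for almost every $\alpha$.

Let $X_j=\sum_{l<j}h_l$ be the cumulative field and $\Phi=\sum_{l=1}^Nh_l$ the total imaginary flux. The substitution $\psi_j=e^{X_j}\phi_j$ gives
\begin{equation}
\phi_{j+1}+\phi_{j-1}+\lambda_j\phi_j=E\phi_j .
\label{aah}
\end{equation}
Open boundary conditions (OBCs) read $\phi_0=\phi_{N+1}=0$. For periodic boundary conditions (PBCs), we repeat $h_j$ and $\lambda_j$ with period $N$ and require $\phi_{j+N}=e^{-\Phi}\phi_j$.

We let $\lambda\ge0$ depend on $N$, keep it bounded, and define
\begin{equation}
\gamma=\max\{0,\ln(\lambda/2)\},\qquad \kappa=\lim_{N\to\infty}\frac{\sqrt N\,\gamma}{\Delta h}\in[0,\infty].
\label{kappa}
\end{equation}
Thus $\lambda\le2$ corresponds to $\kappa=0$, and fixed $\lambda>2$ to $\kappa=\infty$. Intermediate values describe the window $\lambda-2\simeq2\kappa\Delta h/\sqrt N$. We also write
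\begin{equation}
\Gamma=\gamma\ \ \text{(OBCs)},\qquad \Gamma=\max\{\gamma,|\Phi|/N\}\ \ \text{(PBCs)},\qquad W=\sqrt N+N\Gamma .
\end{equation}

Probabilities and averages $\langle\cdot\rangle$ refer to the field and to an independent uniform phase $\theta$. Terms $o(\cdot)$ are meant in probability. For $\kappa=0$, all results also hold at every fixed $\theta$. The OBC parts of Theorems~\ref{t1} and \ref{t2} hold for all $\kappa$ at the phase $\theta=0$ used in Ref.~\cite{Nan} (Supplementary Note 1).

\subsection{Eigenstate profiles}

To avoid nodes, we describe a right eigenstate by $R_j=(|\psi_j|^2+|\psi_{j+1}|^2)^{1/2}$.

\begin{theorem}\label{t1}
One can assign a center $c_n$ to each eigenstate so that the points $c_n/N$ become uniformly distributed on $[0,1]$ and all but $o(N)$ eigenstates have the following form, uniformly in $j$. Under OBCs,
\begin{equation}
\ln R_j=\mathrm{const}+X_j-\gamma|j-c_n|+o(W).
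\label{pobc}
\end{equation}
Under PBCs, for $c_n\le j\le c_n+N$,
\begin{equation}
\ln R_j=\mathrm{const}+X_j+\max\{-\Gamma(j-c_n),\,-\Phi-\Gamma(c_n+N-j)\}+o(W).
\label{ppbc}
\end{equation}
\end{theorem}

For finite $\kappa$ the error is $o(\sqrt N)$, so the theorem resolves the competition between the random walk and the exponential decay. When $|\Phi|\ge N\gamma$, the ring profile reduces to $X_j-\Phi j/N$ and no longer depends on the center.

\subsection{Critical scaling of the anomalous transition}

Let $x^{(n)}=\sum_jj|\psi_j^{(n)}|^2$ be the center of mass of a normalized eigenstate, and let $\bar x$ be its mean over $n$. The real-space diagnostic of Ref.~\cite{Nan} is $S=N^{-1}\sum_n(x^{(n)}-\bar x)^2$. For a standard Brownian motion $B$, define
\begin{equation}
\tau(u)=\operatorname*{argmax}_{0\le x\le1}\,\bigl[B(x)-\kappa|x-u|\bigr],
\label{tau}
\end{equation}
with $\tau(u)=u$ for $\kappa=\infty$.

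\begin{theorem}\label{t2}
All but $o(N)$ eigenstates have weight $1-o(1)$ within $o(N)$ sites of their center of mass. Under OBCs, the empirical distribution of the $x^{(n)}/N$ converges in law to the distribution of $\tau(u)$, with $u$ uniform on $[0,1]$ and $B$ held fixed. Moreover, $\langle S\rangle/N^2\to\mathcal S(\kappa)$, where $\mathcal S(\infty)=1/12$ and
\begin{align}
\mathcal S(\kappa)=\int_0^1 dt\,e^{-\kappa^2t/2}\biggl\{&\frac{\kappa}{\sqrt{2\pi t}}\left[\frac{(1-t)^4}{8}+\frac{7t(1-t)^3}{24}+\frac{3t^2(1-t)^2}{8}\right]\nonumber\\
&-\kappa^2\left[\frac{(1-t)^4}{48}+\frac{t(1-t)^3}{32}\right]\biggr\}.
\label{S}
\end{align}
Under PBCs, the empirical distribution converges in the same way, with $\tau$ modified as follows. If $|B(1)|>\kappa$, then $\tau(u)$ is the maximizer of $B(x)-xB(1)$ for every $u$. Otherwise, extend $B$ by $B(x+1)=B(x)+B(1)$, maximize in Eq.~\eqref{tau} over $|x-u|\le1$, and reduce the result modulo one.
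\end{theorem}

The limiting forms of Eq.~\eqref{S} are
\begin{equation}
\mathcal S(\kappa)=\frac{142}{945\sqrt{2\pi}}\,\kappa+O(\kappa^2),\qquad \mathcal S(\kappa)=\frac1{12}+\frac1{4\kappa^4}+O(\kappa^{-6}).
\end{equation}
The jump of $\langle S\rangle$ seen in Ref.~\cite{Nan} therefore resolves into a function of $(\lambda-2)N^{1/\nu}$ with $\nu=2$. The window is one-sided, since $\langle S\rangle/N^2\to0$ for every sequence with $\lambda\le2$. Under PBCs, the limit of $\langle S\rangle/N^2$ also depends on $\kappa$ alone and is positive exactly when $\kappa>0$, although we have no closed form for it.

The exponent corresponds to a diverging length. Under OBCs, the product of the left and right eigenstates is $\phi_j^2$, which does not depend on the field. Let $d$ be the distance between the centers of mass of $|\psi_j|^2$ and $\phi_j^2$, averaged over the eigenstates. For $0<\kappa<\infty$, we show in Methods that
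\begin{equation}
\frac{\langle d\rangle}{N}\to\mathcal D(\kappa)=\frac38\left[1-\kappa\int_0^1\frac{(1-t)^2e^{-\kappa^2t/2}}{\sqrt{2\pi t}}\,dt\right].
\label{D}
\end{equation}
At large $\kappa$ one has $\mathcal D\simeq3/(4\kappa^2)$, and the system size drops out:
\begin{equation}
N\mathcal D\simeq\frac{3\Delta h^2}{4\gamma^2}\simeq\frac{3\Delta h^2}{(\lambda-2)^2}.
\end{equation}
This length is much larger than the decay length $1/\gamma$. It is the distance $\ell$ at which the gain $\Delta h\sqrt\ell$ from the field balances the loss $\gamma\ell$. The same balance underlies the Harris criterion \cite{Harris} and the two correlation lengths of the random transverse-field Ising chain \cite{Fisher}.

On the infinite line, the law of a single maximizer of the form \eqref{tau} is known from change-point statistics \cite{BB}. These maximizers are contact points of the Lipschitz majorant of $B$, studied in Ref.~\cite{AE}. Equation~\eqref{S} requires the joint law of two of them on a finite interval.

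\subsection{Spectral and topological signatures}

Let $f_m$ be the fraction of non-real PBC eigenvalues. As in Ref.~\cite{Nan}, let $\overline w$ be the spectral winding number under insertion of one flux quantum, averaged over the OBC eigenvalues as reference energies.

\begin{theorem}\label{t3}
The fraction $f_m$ is $1-o(1)$ when $|\Phi|>N\gamma$ and $o(1)$ otherwise. For even $N$,
\begin{equation}
|\overline w|=\min\{1,|\Phi|/(N\gamma)\}+o(1),
\label{w}
\end{equation}
where the minimum is $1$ if $\gamma=0$. The sign of $\overline w$ is fixed by that of $\Phi$. Consequently,
\begin{equation}
\langle f_m\rangle\to\operatorname{erfc}\frac{\kappa}{\sqrt2},\qquad
\langle|\overline w|\rangle\to\operatorname{erfc}\frac{\kappa}{\sqrt2}+\sqrt{\frac2\pi}\,\frac{1-e^{-\kappa^2/2}}{\kappa}.
\label{fw}
\end{equation}
\end{theorem}

The criterion $|\Phi|>N\gamma$ is familiar when $\Phi$ is proportional to $N$ \cite{HN,GK,Jiang}. The theorem shows that it remains exact on the much finer scale $\sqrt N$.

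It also separates two diagnostics that appeared to change together in Ref.~\cite{Nan}. When $|\Phi|<N\gamma$, almost all energies are real, yet a fraction $|\Phi|/(N\gamma)$ of the reference energies still carry winding. They belong to the states centered within $|\Phi|/(2\gamma)$ of the middle of the chain. As a result, $\langle f_m\rangle$ has a Gaussian tail in $\kappa$, whereas $\langle|\overline w|\rangle$ decays only as $1/\kappa$.

The maximizer of a Brownian bridge is uniform and independent of $B(1)$. On a ring with $\lambda\le2$, the mean center-of-mass shift at a given winding sign is therefore $o(N)$. The correlation between the two reported for $N=300$ in Ref.~\cite{Nan} does not survive as a macroscopic effect under PBCs.

\subsection{Confinement in the erratic phase}

For $\lambda\le2$, the width $o(N)$ in Theorem~\ref{t2} can be replaced by a constant. Let $j_*$ be the first site at which $X_j$ attains its maximum.

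\begin{theorem}\label{t4}
For every $\varepsilon>0$ and $0<\eta<1/2$ there is a distance $\ell$, independent of $N$, $\theta$, and $\lambda\in[0,2]$, with the following property. With probability at least $1-\varepsilon$, at least $(1-\varepsilon)N$ normalized OBC eigenstates satisfy
\begin{equation}
|\psi_j|\le\exp(-|j-j_*|^\eta)\qquad\text{whenever }|j-j_*|\ge\ell .
\end{equation}
\end{theorem}

The inverse participation ratios of these states are thus bounded below independently of $N$, which is stronger than a vanishing fractal dimension. The mechanism is the one proposed for $\lambda=0$ in Ref.~\cite{Longhi}, and it parallels Golosov localization in random environments \cite{Golosov}. The theorem establishes it up to and including $\lambda=2$, where the Hermitian states are critical.

\section{Conclusion}

A random imaginary gauge field leaves the AAH transition at $\lambda=2$ but changes its finite-size exponent from $1$ to $2$, for any fixed $\Delta h>0$. The eigenstate positions, the reality of the spectrum, and the winding number are all governed by the single variable $\kappa$. Equations~\eqref{S}, \eqref{D}, and \eqref{fw} can be compared with data at large $N$ without fitting.

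We have not treated next-nearest-neighbor hopping or wave-packet dynamics. Our proof uses the fact that the Lyapunov exponent is constant on the spectrum, so the critical behavior at the anomalous mobility edge of Ref.~\cite{Nan} remains open.

\section{Methods}

\subsection{Transfer-matrix bound}

Constants $C$ may change from line to line. They depend only on $\alpha$, $\Delta h$, and the bound on $\lambda$. Put $\omega=2\pi\alpha$ and
\begin{equation}
A(\theta)=\begin{pmatrix}E-\lambda\cos\theta&-1\\1&0\end{pmatrix},\qquad A_n(\theta)=A(\theta+n\omega)\cdots A(\theta+\omega).
\end{equation}
For a solution of Eq.~\eqref{aah}, let $v_j=(\phi_{j+1},\phi_j)^T$ and $\rho_j=\|v_j\|$. Then $v_n=A_nv_0$, and $(A_n)_{11}$ is the characteristic polynomial of the sites $1,\dots,n$. Define $M_n(y)=\max_{\theta\in\mathbb R}\ln\|A_n(\theta+iy)\|$ and $M_n=M_n(0)$. We use four known facts.

(K1) For every complex $E$, $M_n/n$ converges to the Lyapunov exponent $L(E)$ \cite{Furman}.

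(K2) For every complex $E$, $L(E)\ge\gamma$ \cite{Herman}. Equality holds on the spectrum $\Sigma$ of the infinite Hermitian chain \cite{BJ}.

(K3) For every complex $E$, $L(E)=\int\ln|E-E'|\,d\mathcal N(E')$, where the density of states $\mathcal N$ is a probability measure on $\Sigma$ \cite{Thouless,CS}.

(K4) Every arc of length $R\le1$ in $\mathbb R/2\pi\mathbb Z$ contains a point $\theta+j\omega$ with $0\le j\le CR^{-5/4}$. Also,
\begin{equation}
\sigma_k=\sum_{j=1}^k\ln|2\sin\pi\alpha j|=O(k^{1/3}).
\label{sudler}
\end{equation}
For the first statement, Eq.~\eqref{dio} gives $q_{m+1}\le Cq_m^{5/4}$ for the continued-fraction denominators, and $q_m$ consecutive orbit points leave gaps of at most $6\pi/q_m$. For the second, truncate the logarithm at distance $c_\alpha k^{-5/4}$ from its singularity. It then has variation $O(\ln k)$, and Koksma's inequality applies with discrepancy $O(k^{-4/5+\varepsilon})$ \cite{KN}.

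We also need an elementary inequality. For $U,V\in SL(2,\mathbb C)$ and any vector $v$,
\begin{equation}
\|UV\|\,\|v\|\le\|Uv\|\,\|V\|+\|U\|\,\|V^{-1}v\|.
\label{three}
\end{equation}
To see this, take $v,w$ orthonormal and write $UV=Uvv^\dagger V+Uww^\dagger V$. Then use $|w^\dagger Vx|=|\det(v,Vx)|=|\det(V^{-1}v,x)|$. Recall also that $\|U^{-1}\|=\|U\|$.

The following bound does not require $L>0$. Its proof borrows the comparison of scales $n$ and $2n$ from Ref.~\cite{GS} and the use of a complex phase from Refs.~\cite{Herman,Avila}.

\begin{lemma}\label{l1}
Uniformly for bounded $\lambda$ and bounded complex $E$,
\[
M_n\le nL+C\bigl(n^{1/3}+n^{5/6}L\bigr).
\]
\end{lemma}

\emph{Proof.} The entries of $A_n$ are trigonometric polynomials of degree at most $n$, so the maximum principle gives $M_n(y)\le M_n+n|y|$. Let $m(y)=\min_\theta\ln\|A_{2n}(\theta+iy)\|$. We bound $m(y)$ from both sides.

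By Eq.~\eqref{three}, every solution at a phase with imaginary part $y$ obeys $\rho_{(k+1)n}+\rho_{(k-1)n}\ge K\rho_{kn}$, where $K=e^{m(y)-M_n(y)}$. If $K>2$, induction shows that $\rho_{kn}$ grows at least as fast as $(K/2)^{|k|}$ in one direction. By (K1), $\ln(K/2)\le n(L+|y|)$. This also holds when $K\le2$, so
\begin{equation}
m(y)\le M_n+nL+2n|y|+\ln2 .
\label{mup}
\end{equation}

Next choose a real $\theta_0$ and unit vectors $a,b$ such that $f(\theta)=a^\dagger A_{2n}(\theta)b$ has $|f(\theta_0)|=e^{M_{2n}}$. On the disk $|\theta-\theta_0|\le2eR$ we have $\ln|f|\le M_{2n}+4enR$. The minimum-modulus theorem \cite{Levin} then gives $\ln|f|\ge M_{2n}-CnR$ on $|\theta-\theta_0|\le R$, outside disks whose radii sum to at most $R/4$. Some line $\operatorname{Im}\theta=y$ with $|y|\le R/2$ misses these disks. The lower bound therefore holds on a segment of length $R$ of that line.

By (K4), every point of the line is moved into the segment by a shift $j\omega$ with $0\le j\le J=CR^{-5/4}$. Since $A_{2n}(\theta+j\omega)=A_j(\theta+2n\omega)A_{2n}(\theta)A_j(\theta)^{-1}$,
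\begin{equation}
m(y)\ge M_{2n}-CnR-2\max_{j\le J}M_j-JR .
\label{mlow}
\end{equation}

Take $R=n^{-2/3}$, so that $J=Cn^{5/6}$. With $D_n=M_n-nL$ and $\beta(n)=n^{1/3}+n^{5/6}L$, Eqs.~\eqref{mup} and \eqref{mlow} give
\[
\max\{D_{2n},D_{2n+1}\}\le D_n+2\max_{j\le J}D_j+C\beta(n).
\]
Beyond a fixed $n_0$ we have $J<n$ and $2\beta(J)\le\beta(n)/10$. Also $\beta(2n)\ge2^{1/3}\beta(n)$, and $2^{1/3}>1.1$. The bound $D_n\le C'\beta(n)$ follows by induction for a sufficiently large $C'$. $\square$

\subsection{Sum rules}

Let $Q(E)=\det(E-\hat H)$, with roots $E_n$, and let $T(E)=\operatorname{tr}A_N$. Then $Q=(A_N)_{11}$ under OBCs and $Q=T-2\cosh\Phi$ under PBCs. The roots lie in $|E|\le\lambda+2e^{\Delta h}$. Set $\delta=N^{-1/12}W$, so that $\ln N\ll\delta\ll W$.

Call an eigenvalue \emph{regular} if every product of $m\le N$ consecutive transfer matrices of the sample has norm at most $e^{m\Gamma+C\delta}$. Call it \emph{good} if, in addition,
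\begin{equation}
\ln|Q'(E_n)|\ge N\gamma-\delta .
\label{good}
\end{equation}

\begin{lemma}\label{l2}
For every field and every $\theta$, all but $O(N^{11/12})$ eigenvalues are regular. If $\Gamma=\gamma>0$, the number that are not good is $O(N^{11/12})$ on average over $\theta$.
\end{lemma}

\emph{Proof.} By (K3), $\sum_nL(E_n)=\int\ln|Q|\,d\mathcal N$. Bounding $Q$ on $\Sigma$ by (K2) and Lemma~\ref{l1} gives
\begin{equation}
\sum_n\bigl[L(E_n)-\Gamma\bigr]\le CN^{-1/6}W .
\label{sum}
\end{equation}
Each term satisfies $N[L(E_n)-\Gamma]\ge-CN^{-1/6}W$. For $\Gamma=\gamma$ this follows from (K2). For $\Gamma=|\Phi|/N$ it follows from Lemma~\ref{l1}, because $A_N$ has the eigenvalue $e^{|\Phi|}$. Hence $N[L(E_n)-\Gamma]\le\delta$ with $O(N^{11/12})$ exceptions. Lemma~\ref{l1} shows that these eigenvalues are regular. A product that crosses the junction of the ring is handled by splitting it in two.

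For the second statement, we apply Herman's subharmonicity argument \cite{Herman} to the discriminant $\prod_nQ'(E_n)$. This is a Laurent polynomial in $z=e^{i\theta}$. As $z\to\infty$, the diagonal of $\hat H$ dominates, and the leading term is
\[
(\lambda z/2)^{N(N-1)}\prod_{j\ne k}(e^{ij\omega}-e^{ik\omega}).
\]
Jensen's formula and Eq.~\eqref{sudler} give
\begin{equation}
\Bigl\langle\sum_n\ln|Q'(E_n)|\Bigr\rangle_\theta\ge N(N-1)\gamma+2\sum_{k<N}\sigma_k\ge N^2\gamma-CN^{5/6}W .
\label{disc}
\end{equation}
On the other hand, $Q'$ is a sum of $N$ principal minors, each a product of at most two open-chain determinants. By Lemma~\ref{l1}, the quantities
\[
\Delta_n=NL(E_n)+C\bigl[N^{1/3}+N^{5/6}L(E_n)\bigr]-\ln|Q'(E_n)|
\]
are nonnegative. Equations~\eqref{sum} and \eqref{disc} give $\langle\sum_n\Delta_n\rangle_\theta\le CN^{5/6}W$. On average, only $O(N^{11/12})$ of them can exceed $\delta$. Finally, $\Delta_n\le\delta$ implies Eq.~\eqref{good}. $\square$

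Suppose that $E_n$ is regular and $\Gamma=\gamma$, and write the regularity bound as $Ke^{m\gamma}$. Expanding the product in powers of $E-E_n$ gives $\|A_N(E)\|\le Ke^{N\gamma}(1+K|E-E_n|)^N$. Therefore
\begin{equation}
|Q(E)|\le e^{N\gamma+C\delta}\qquad\text{for }|E-E_n|\le r_0=(NK)^{-1}.
\label{disk}
\end{equation}
If $E_n$ is good, Cauchy's estimate for $Q''$ and Eq.~\eqref{good} then show that
\begin{equation}
|E_m-E_n|\ge e^{-C\delta}\qquad\text{for all }m\ne n .
\label{sep}
\end{equation}

\subsection{Profiles and centers}

We prove Theorem~\ref{t1}. Since $\ln R_j=X_j+\ln\rho_j+O(1)$, it suffices to find $\rho_j$. At a regular eigenvalue,
\begin{equation}
|\ln\rho_j-\ln\rho_k|\le\Gamma|j-k|+C\delta\qquad(|j-k|\le N).
\label{lip}
\end{equation}
Suppose also that the product carrying $v_a$ to $v_b$ has norm at least $e^{\Gamma(b-a)-C\delta}$, with $b-a\le N$. Then
\begin{equation}
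\ln\rho_j=\max\{\ln\rho_a-\Gamma(j-a),\ \ln\rho_b-\Gamma(b-j)\}+O(\delta)\qquad(a\le j\le b).
\label{vee}
\end{equation}
The upper bound is Eq.~\eqref{three} with $v=v_j$, and the lower bound is Eq.~\eqref{lip}.

\emph{Open chains.} For $\kappa=0$, Eq.~\eqref{lip} gives Eq.~\eqref{pobc} with any center, and we take $c_n=n$. For $\kappa>0$, take a good eigenvalue, normalize $\phi$, and let $c=c_n$ maximize $\rho_j$. Then $|\ln\rho_c|\le\ln N$.

The corner entry of the Hermitian resolvent is $1/Q(E)$. Its residue gives the identity $\rho_0\rho_N=|\phi_1\phi_N|=1/|Q'(E_n)|$ \cite{Thouless}. By Eq.~\eqref{good},
\[
\ln\rho_0+\ln\rho_N\le-N\gamma+\delta .
\]
Equation~\eqref{lip} gives $\ln\rho_0\ge-\gamma c-C\delta$ and $\ln\rho_N\ge-\gamma(N-c)-C\delta$. Both must therefore be equalities up to $O(\delta)$. Applying Eq.~\eqref{lip} from the center and from the ends gives $\ln\rho_j=-\gamma|j-c|+O(\delta)$, which proves Eq.~\eqref{pobc}.

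Each such $\phi$ has weight $1-o(1)$ within $o(N)$ sites of its center. Since $\sum_n|\phi_j^{(n)}|^2=1$, an interval $I$ contains at most $|I|+o(N)$ centers. There are $N$ centers in total, so they become uniformly distributed.

\emph{Rings.} If $\Gamma=|\Phi|/N$, the product over any full period has norm at least $e^{N\Gamma}$, and we take $c_n=n$. Otherwise take a good eigenvalue. One of the $N$ minors in $Q'$ has modulus at least $e^{N\gamma-\delta}/N$. Let $c_n$ be the site it omits. The product over the period starting there then has norm at least $e^{N\gamma-C\delta}$. In both cases, Eq.~\eqref{vee} and $\rho_{c+N}=e^{-\Phi}\rho_c$ give Eq.~\eqref{ppbc}.

It remains to count the centers when $|\Phi|<N\gamma$. By the central limit theorem,
\begin{equation}
\lim_{\varepsilon\to0}\limsup_{N\to\infty}\,\mathrm{Prob}\bigl(\bigl||\Phi|-N\gamma\bigr|\le\varepsilon W\bigr)=0,
\label{border}
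\end{equation}
so we may assume $|\Phi|\le N\gamma-\varepsilon W$. Then $\ln(\rho_j/\rho_c)=-\gamma|j-c|+O(\delta)$ for $|j-c|\le\varepsilon N/2$.

Let $I$ be an arc of at most $\varepsilon N/4$ sites. Enlarge it by $\varepsilon'N$ sites on each side to an arc $I'$, where $\varepsilon'<\varepsilon/8$. If $c_n\in I$, the restriction of $\phi$ to $I'$ is an approximate eigenvector of the Hermitian open chain on $I'$. Thus $E_n$ lies within $e^{-\varepsilon'N\gamma+C\delta}$ of one of its $|I'|$ real eigenvalues.

This distance is much smaller than the separation in Eq.~\eqref{sep}. Distinct good $E_n$ therefore correspond to distinct eigenvalues on $I'$, and $I$ contains at most $|I|+2\varepsilon'N$ of their centers. Uniformity follows as before. The same comparison shows that these $E_n$ are real, because $E_n^*$ is also a root of $Q$. $\square$

\subsection{Brownian limit}

Let $\kappa<\infty$. By Donsker's theorem and Skorokhod's representation, we may assume that $X_{\lfloor Nx\rfloor}/(\Delta h\sqrt N)\to B(x)$ uniformly. If $c_n/N\to u$, then Eq.~\eqref{pobc} divided by $\Delta h\sqrt N$ converges uniformly to $B(x)-\kappa|x-u|$, up to a constant. Equation~\eqref{ppbc} converges in the same way to the ring profiles described in Theorem~\ref{t2}.

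A continuous Gaussian process on a compact metric space has an almost surely unique maximizer if its increments between distinct points have nonzero variance \cite{KP}. This applies for each $u$, after conditioning on $B(1)$ in the ring case. By Fubini's theorem, almost every $B$ gives a unique maximizer for almost every $u$. On the ring, rotation invariance shows that this maximizer avoids the junction for almost every $u$.

For such $u$, the weight outside any fixed neighborhood of $\tau(u)$ is at most $Ne^{-c\sqrt N}$ for some $c>0$. Since the centers become uniform, the continuous mapping theorem gives the convergence in Theorem~\ref{t2}. For $\kappa=\infty$, the term $X_j$ is $o(N\gamma)$, and each state stays within $o(N)$ sites of its center.

The quantities $S/N^2$ and $d/N$ are bounded, so their averages converge to
\begin{equation}
\mathcal S=\iint_{0<u<v<1}\bigl\langle[\tau(v)-\tau(u)]^2\bigr\rangle\,du\,dv,\qquad \mathcal D=\int_0^1\langle|\tau(u)-u|\rangle\,du .
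\label{SD}
\end{equation}
For $\kappa>0$, the event that $\max|B|$ is much smaller than $\kappa$ has positive probability. On it, $\tau(u)$ is close to $u$. The first limit is therefore positive under both boundary conditions.

\subsection{Scaling functions}

Replace $[0,1]$ by $[0,\ell]$ in Eqs.~\eqref{tau} and \eqref{SD}, and denote the Laplace transforms in $\ell$ by $\hat{\mathcal S}(p)$ and $\hat{\mathcal D}(p)$. Put
\[
r=\sqrt{\kappa^2+2p},\qquad b=r+\kappa .
\]

\emph{One center.} Up to a factor $p^{-2}$, the transform makes the lengths on the two sides of $u$ independent exponential variables of rate $p$. On each side we have a Brownian motion with drift $-\kappa$, whose first-passage time to level $m$ has Laplace transform $e^{-bm}$. Its maximum is thus exponential with rate $b$. Given that the maximum equals $m$, it is attained at mean distance $m\,\partial_pb=m/r$. The larger of the two maxima has mean $3/(2b)$, so
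\begin{equation}
\hat{\mathcal D}=\frac{3}{2p^2rb}=\frac{3}{4p^3}\Bigl(1-\frac\kappa r\Bigr).
\label{Dhat}
\end{equation}

\emph{Two centers.} We work on the sites $0,\dots,n$ with a standard Gaussian walk $Y$ and half-integer centers. Let $\tau(u)$ maximize $Y^u_y=Y_y-\mu|y-u|$. For $u<v$, the difference $Y^v_y-Y^u_y$ is nondecreasing in $y$. Hence $\tau(u)\le\tau(v)$, and the event $\{\tau(u)=x,\ \tau(v)=x'\}$ is the intersection of three events:
\begin{itemize}
\item[(i)] $Y^u_y<Y^u_x$ for $y<x$;
\item[(ii)] on $[x,x']$, $Y^u$ is maximal at $x$ and $Y^v$ is maximal at $x'$;
\item[(iii)] $Y^v_y<Y^v_{x'}$ for $y>x'$.
\end{itemize}
These involve disjoint increments and are independent.

Form generating functions of the probability of (i), with weight $z^x$. For $u>x$ the probability does not depend on $u$, and we call the result $G$. For $u=-1/2$ we call it $F$. Summing over $0<u<x$ gives $\Lambda$, and the same sum with the factor $x-u-1/2$ gives $\Lambda_1$. By reflection, these functions also describe (iii).

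For $x<x'$, event (ii) requires $u<x'$ and $v>x$. It does not depend on $u$ when $u<x$, or on $v$ when $v>x'$. Let $K_i$ be its generating function, with weight $z^{x'-x}$, when $i=0,1,2$ of the centers lie in $(x,x')$ and are summed over. By reflection, $K_1$ is the same for either center.

We now sum total probabilities. A center is either fixed just outside the chain or summed over its $n$ interior positions. One center gives the first two identities below, and two centers give the other three:
\begin{gather}
FG=\frac1{1-z},\qquad 2\Lambda G=\frac z{(1-z)^2},\qquad F^2(1+K_0)=\frac1{1-z},\nonumber\\
F\Lambda(1+K_0)+FGK_1+zF'G=\frac z{(1-z)^2},\label{ids}\\
\Lambda^2(1+K_0)+2\Lambda GK_1+G^2K_2+2\Lambda_1G=\frac{z^2}{(1-z)^3}.\nonumber
\end{gather}
The terms $zF'G$ and $2\Lambda_1G$ count the cases in which $x=x'$ and both centers lie on the same side of $x$.

The Sparre Andersen formula \cite{Feller} states that $\ln G=\sum_{m\ge1}z^m\,\mathrm{Prob}(Y_m<\mu m)/m$. Set $z=e^{-p\epsilon}$ and $\mu=\kappa\sqrt\epsilon$, which amounts to sampling $B$ on a grid of spacing $\epsilon$. As $\epsilon\to0$,
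\[
\sqrt\epsilon\,G\to g=\frac1{\sqrt p}\exp\int_0^\infty\frac{e^{-pt}}{2t}\operatorname{erf}\bigl(\kappa\sqrt{t/2}\bigr)\,dt=\frac b{\sqrt2\,p}.
\]
The last step holds because the integral vanishes at $\kappa=0$ and has $\kappa$-derivative $1/r$. Dominated convergence also gives $2\epsilon^3\Lambda_1G\to\hat{\mathcal D}$.

Solving Eqs.~\eqref{ids} in order gives $\sqrt\epsilon\,F\to\sqrt2/b$, $\epsilon^{3/2}\Lambda\to g/b^2$, and $\epsilon^iK_i\to k_i$, where
\begin{equation}
k_0=\frac{2\kappa}{r-\kappa},\qquad k_1=\frac\kappa{2pr},\qquad k_2=\frac{\kappa}{2prb^2}.
\end{equation}
The $K_i$ are Laplace transforms of positive measures, so their derivatives in $p$ converge as well. Inserting the factor $(x'-x)^2$ in the last sum of Eqs.~\eqref{ids} differentiates each $K_i$ twice and removes the terms with $x=x'$. With primes now denoting $\partial_p$,
\begin{equation}
\hat{\mathcal S}=\frac1{2p^2}\Bigl(\frac{k_0''}{b^2}+2k_1''+b^2k_2''\Bigr)
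=\kappa\Bigl(\frac3{p^5r}+\frac7{4p^4r^3}+\frac9{4p^3r^5}\Bigr)-\kappa^2\Bigl(\frac1{p^5r^2}+\frac3{4p^4r^4}\Bigr).
\label{Shat}
\end{equation}
The inverse transform of $p^{-a}r^{-2s}$ at $\ell=1$ is
\[
\frac{2^{-s}}{(a-1)!\,(s-1)!}\int_0^1(1-t)^{a-1}t^{s-1}e^{-\kappa^2t/2}\,dt ,
\]
where $(-1/2)!=\sqrt\pi$. Applying this to Eqs.~\eqref{Shat} and \eqref{Dhat} proves Eqs.~\eqref{S} and \eqref{D}, and completes Theorem~\ref{t2}. $\square$

\subsection{Spectral reality and winding number}

We prove Theorem~\ref{t3}. We showed above that all good PBC eigenvalues are real when $|\Phi|\le N\gamma-\varepsilon W$. Suppose now that $|\Phi|\ge N\gamma+\varepsilon W$.

The zeros of $T$ are real, since they are the eigenvalues of a Hermitian ring with flux $\pi/2$. Between consecutive distinct zeros, $T$ has exactly one critical point $\zeta$. That interval contains at most two roots of $Q$, and none unless $T(\zeta)\ge2\cosh\Phi$. In the latter case, Lemma~\ref{l1} gives $N[L(\zeta)-\gamma]\ge\varepsilon W/2$ for large $N$.

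The derivation of Eq.~\eqref{sum}, applied to the monic polynomial $T'/N$, gives $\sum_\zeta[L(\zeta)-\gamma]\le CN^{-1/6}W$. Only $O(N^{5/6}/\varepsilon)$ critical points can therefore qualify. At most two real roots of $Q$ lie outside the range of the zeros of $T$. With Eq.~\eqref{border}, this proves the statement about $f_m$.

With an inserted flux $\varphi$, the determinant at a reference energy $E$ is $T(E)-2\cosh(\Phi+i\varphi)$. For real $E$ and $\Phi\ne0$, it winds once if $|T(E)|<2\cosh\Phi$ and not at all if $|T(E)|>2\cosh\Phi$. The orientation is set by the sign of $\Phi$. The event $\Phi=0$ has vanishing probability.

From now on, $E_n$, $W$, and $\delta$ refer to the open chain. For $\kappa=0$, regularity gives $\ln|T(E_n)|\le o(\sqrt N)$, which proves Eq.~\eqref{w}. For $\kappa>0$, we claim that all but $o(N)$ states satisfy
\begin{equation}
\ln|T(E_n)|=\gamma|N-2c_n|+o(W).
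\label{trace}
\end{equation}
For good states, Eq.~\eqref{three} with $v=v_{c_n}$ gives the upper bound $\gamma|N-2c_n|+C\delta$.

For the lower bound, $(A_N)_{11}$ vanishes at $E_n$, and reduction of order gives
\begin{equation}
T(E_n)=(A_N)_{22}=-\phi_1\phi_N\sum_{k=1}^{N-1}\frac1{\phi_k\phi_{k+1}} .
\label{red}
\end{equation}
Let $z=e^{i\theta}\to\infty$, and label the eigenvalues so that $E_n\sim\lambda ze^{in\omega}/2$. Nondegenerate perturbation theory gives
\[
|\phi_j/\phi_n|\sim|\lambda z/2|^{-|j-n|}e^{-\sigma_{|j-n|}} .
\]
For even $N$, a single term, $k=1$ or $k=N-1$, dominates Eq.~\eqref{red}. Hence $|T(E_n)|\sim|\lambda z/2|^{|2n-N-1|-1}e^{O(N^{1/3})}$. The product $\prod_nT(E_n)$ is a resultant, and thus a Laurent polynomial in $z$. Jensen's formula gives
\[
\Bigl\langle\sum_n\ln|T(E_n)|\Bigr\rangle_\theta\ge\tfrac12\gamma N^2-o(NW).
\]

Since the centers become uniform, the upper bounds for the good states sum on average to $\gamma N^2/2+o(NW)$. By Lemma~\ref{l1} and Eq.~\eqref{sum}, the other states contribute at most $o(NW)$. The mean total shortfall from the upper bounds is therefore $o(NW)$, and Markov's inequality proves Eq.~\eqref{trace}.

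Apart from $o(N)$ exceptions, the winding is thus nonzero exactly when $\gamma|N-2c_n|<|\Phi|$. Uniformity of the centers gives Eq.~\eqref{w}. Averaging over the limiting Gaussian law of $\Phi/(\Delta h\sqrt N)$ gives Eq.~\eqref{fw}. $\square$

\section*{Appendix}

\subsection*{Supplementary Note 1: Open chains at $\theta=0$}

For $\kappa>0$, we replace the phase average in the proof of Eq.~\eqref{pobc} by the interpolation method of Jitomirskaya \cite{Jit}. By Eq.~\eqref{lip}, the functions $(N\gamma)^{-1}\ln\rho_{\lfloor Nx\rfloor}$ of regular states have uniformly convergent subsequences. Let $f$ be any such limit. Call $f$ V-shaped on an interval if it equals $|x-x_0|+\mathrm{const}$ there for some real $x_0$.

We first show that $f$ is locally V-shaped at all but at most one point of $(0,1)$. Suppose that it fails at both $x_1$ and $x_2$. Take $\varepsilon$ small and $n=\lfloor\varepsilon N\rfloor$. Choose $n+1$ integers $k$ forming two blocks of consecutive values, with $k/N\in[x_i-0.9\varepsilon,\,x_i-0.1\varepsilon]$ for $i=1,2$.

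By reflection symmetry, the determinant of the sites $k+1,\dots,k+n$ equals $P(y_k)$, where $y_k=\cos[\pi\alpha(2k+n+1)]$. Here $P$ has degree $n$ and leading coefficient $(-\lambda)^n$. Lagrange's formula gives
\[
(-\lambda)^n=\sum_k\frac{P(y_k)}{\prod_{l\ne k}(y_k-y_l)} .
\]
We have $2|y_k-y_l|=|2\sin\pi\alpha(k-l)|\,|2\sin\pi\alpha(k+l+n+1)|$. By Eq.~\eqref{sudler}, each denominator has modulus at least $2^{-n}e^{-CN^{1/3}}$. Hence $|P(y_k)|\ge e^{n\gamma-C\delta}$ for some $k$. Equation~\eqref{vee} then makes $f$ V-shaped near $x_1$ or $x_2$, a contradiction.

It follows that $f$ is V-shaped on $[0,u]$ and on $[u,1]$ for some $u$. It lies within $2\eta$ of a tent $-|x-u|+\mathrm{const}$, unless it rises toward an end of the chain over a length of at least $\eta$. We show that only $o(N)$ states have such a rise, for each fixed $\eta>0$.

Restrict such a state to the $\lfloor\eta N\rfloor$ sites at that end and normalize it. The result is an approximate eigenvector of the Hermitian chain on those sites, with error at most $s^2$, where $s=e^{-\eta N\gamma/4}$. For every $\eta'>0$, it is exponentially small outside the last $\eta'N$ sites. Two such vectors whose energies differ by more than $s$ have overlap at most $2s$. A family with pairwise energy differences above $s$ is therefore linearly independent on those $\eta'N$ sites. So the energies in question are covered by at most $\eta'N$ windows of half-width $s$, each centered at a regular eigenvalue $E$.

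If such a window contains $k$ eigenvalues, Eq.~\eqref{disk} and the maximum principle give
\[
s\le|Q(E+is)|\le\Bigl(\frac{2s}{r_0-s}\Bigr)^ke^{N\gamma+C\delta}.
\]
The first inequality holds because $1/Q$ is an entry of a Hermitian resolvent. Thus $k\le C/\eta$. The number of states with a rise is at most $C\eta'N/\eta$, and $\eta'$ is arbitrary.

This proves Eq.~\eqref{pobc} at $\theta=0$. The counting of centers and the proof of Theorem~\ref{t2} are unchanged. $\square$

\subsection*{Supplementary Note 2: Confinement for $\lambda\le2$}

We prove Theorem~\ref{t4}. For $\gamma=0$, Eq.~\eqref{sum} shows that all but $\varepsilon N$ eigenvalues have $L\le CN^{-2/3}/\varepsilon$. At these energies, Lemma~\ref{l1} gives $M_m\le C_\varepsilon m^{1/3}$ for all $m\le N$. A normalized state has $e^{X_{j_*}}\rho_{j_*}\le e^{\Delta h}$, so
\begin{equation}
\ln|\psi_j|\le\Delta h+C_\varepsilon|j-j_*|^{1/3}-(X_{j_*}-X_j).
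\label{conf}
\end{equation}

It remains to bound the last term, which is an estimate of the type proved by Ritter \cite{Ritter}. Given $j_*$, the path $(X_{j_*}-X_j)/\Delta h$ to the right of $j_*$ is a uniformly chosen nonnegative simple path. To the left, it is one upward step followed by such a path.

Pitman's transform \cite{Pitman} writes a nonnegative path of length $m$ uniquely as $2\overline Z-Z$. Here $Z$ is a simple path from $0$ that ends in $\{0,1\}$, and $\overline Z$ is its running maximum. In particular, the nonnegative path is at least $\overline Z$. On its first $m/2$ steps, the law of $Z$ has bounded density with respect to the free walk, by Stirling's formula. The reflection principle then gives
\[
\mathrm{Prob}(\overline Z_k\le a)\le C(a+1)/\sqrt k\qquad(k\le m/2).
\]

Choose $\eta'$ with $\max\{\eta,1/3\}<\eta'<1/2$. Take $a=(4k)^{\eta'}$, which controls all distances between $2k$ and $4k$, and sum over powers of two $k\ge\ell/8$. With probability at least $1-C\ell^{\eta'-1/2}$, we obtain $X_{j_*}-X_j\ge\Delta h\,|j-j_*|^{\eta'}$ whenever $|j-j_*|\ge\ell$. Inserting this in Eq.~\eqref{conf} and taking $\ell$ large proves the theorem. $\square$

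\end{document}
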